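\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{algo}{Algorithm}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\E}{\mathbb{E}}

\title{Optimal Trade-offs for Secretary and Online Matching Problems\\ with Machine Learned Advice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Antoniadis, Gouleakis, Kleer and Kolev showed that predicted values can lift the competitive ratio above $1/\eu$ in three random-order problems: (i) the secretary problem, (ii) online bipartite matching and (iii) the graphic matroid secretary problem. The price is a weaker guarantee when the predictions are wrong, and they asked whether their trade-offs are optimal. We prove that in all three problems, giving up $\eps$ of the worst-case ratio $1/\eu$ buys a gain of order $\sqrt{\eps}$ under correct predictions, and no more. For the secretary problem we characterize the optimal trade-off, by a variational formula, for every worst-case ratio $\beta\le1/\eu$. It was previously known for $\beta\le0.249$. The formula has a closed form for $\beta\le0.3$, and at $\beta=1/\eu-\eps$ the optimal gain is $(\eu-1+o(1))\sqrt{8\eps/\eu}$.
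\end{abstract}

\section{Introduction}
An online algorithm often has a forecast of its input, learned from earlier instances. One would like it to do well when the forecast is right (\emph{consistency}) and to keep a guarantee when the forecast is wrong (\emph{robustness}). We study how much of one must be paid for the other in online selection.

Suppose that a house is for sale, that offers come in random order, and that an appraiser has predicted the highest offer. Ignoring the appraisal secures a $1/\eu$-fraction of the highest offer in expectation. A seller who wants to profit from the appraisal must be slow to take lower offers and quick to take an offer that matches it. The first habit is costly if the appraisal is too high, and the second if it is too low. For weak robustness requirements only the first cost matters, and the optimal trade-off is known \cite{BCGY}. Closer to $1/\eu$ the two costs interact, and this is the range we are mainly concerned with.

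\subsection{Our models and contributions}
We use the three prediction models of Antoniadis, Gouleakis, Kleer and Kolev \cite{AGKK}. In each, $\alpha^*(\beta)$ is the best consistency compatible with robustness $\beta\in(0,1/\eu]$. Throughout, $\tau\le1/\eu\le\sigma$ are the two solutions of $x\ln(1/x)=\beta$.

\paragraph{Secretary problem.}
The maximum value is predicted. The consistency proved in \cite{AGKK} is $\sigma-\tau$. Balkanski, Chatzitheodorou, Gkatzelis and Yang \cite{BCGY} showed that $\alpha^*(\beta)\le\beta+\sigma$, with equality for $\beta\le0.249$. For larger $\beta$ they interpolate linearly with the classical algorithm, and their bounds are a factor of two apart as $\beta\to1/\eu$. Theorem~\ref{thm:sec} characterizes $\alpha^*(\beta)$ on the whole range. In particular, it equals $\beta+\sigma$ for $\beta\le0.3$ and is strictly smaller for $\beta\ge0.305$. Some values follow.
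\begin{center}
\begin{tabular}{lcccc}
\toprule
Robustness $\beta$&$0.30$&$0.32$&$0.34$&$0.36$\\
\midrule
Bounds of \cite{BCGY}&$[0.700,0.913]$&$[0.602,0.891]$&$[0.504,0.861]$&$[0.406,0.807]$\\
This paper&$0.9129\ldots$&$[0.841,0.852]$&$[0.745,0.757]$&$[0.584,0.595]$\\
\bottomrule
\end{tabular}
\end{center}

\paragraph{Online bipartite matching with vertex arrivals.}
For each offline node, the weight it receives in an optimal matching is predicted. Theorem~\ref{thm:match} gives robustness $\beta$ and consistency $\beta(1+\sigma-\tau)$. The guarantee degrades continuously with the prediction error, and the algorithm needs no estimate of that error.

\paragraph{Graphic matroid secretary problem.}
The largest edge weight at each node is predicted. Theorem~\ref{thm:graph} gives robustness $\beta$ and consistency $\beta+\Omega(\sigma-1/\eu)$ as $\beta\to1/\eu$.

\subsubsection*{Meta Result}
The main theorem of \cite{AGKK} provides, for each problem, some consistency $\alpha>1/\eu$ together with some robustness $\beta>0$. We find the optimal rate of exchange.

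\begin{theorem}[Meta Result]\label{thm:meta}
There are constants $c_1,c_2>0$ such that, for each of the three problems and every $\eps\in[0,1/\eu)$,
\[
\frac1\eu+c_1\sqrt\eps\ \le\ \alpha^*\Big(\frac1\eu-\eps\Big)\ \le\ \frac1\eu+c_2\sqrt\eps .
\]
For the secretary problem, $\alpha^*(1/\eu-\eps)=1/\eu+(\eu-1+o(1))\sqrt{8\eps/\eu}$ as $\eps\to0$.
\end{theorem}

The earlier guarantees gain only $O(\eps)$, even after randomizing with a $1/\eu$-competitive algorithm. The lower bounds in Theorem~\ref{thm:meta} follow from Theorems~\ref{thm:sec}, \ref{thm:match} and \ref{thm:graph} for small $\eps$, and from monotonicity of $\alpha^*$ for the remaining $\eps$. The upper bounds follow from Theorem~\ref{thm:sec}, since the secretary problem is the case of one offline node, and also the case of two nodes joined by parallel edges.

\begin{remark}
We allow randomization and parallel edges. Sections~\ref{sec:sec} and \ref{sec:graph} assume distinct values, and their gains are for exactly correct predictions, as in \cite{BCGY}. Section~\ref{sec:match} allows ties and errors. The graphic matroid algorithm is not claimed to run in polynomial time.
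\end{remark}

\subsection{Related work}
\paragraph{Algorithms without predictions.}
The ratio $1/\eu$ is classical for one selection \cite{Dyn}. It was obtained for bipartite matching by Kesselheim et al.\ \cite{KRTV}, for linear matroids by Abdi et al.\ \cite{ABHM} and B\'erczi et al.\ \cite{BDLSV}, and for all matroids by Huang \cite{Hua}, following Singla's constant ratio \cite{Sin}. Section~\ref{sec:match} combines the analysis of \cite{KRTV} with the split into revenue and utility used for prophet inequalities \cite{KW,EHKS}. Section~\ref{sec:graph} extends Huang's survival process and follows the plan of his proof.

\paragraph{Secretary problems with predictions.}
Balkanski et al.\ \cite{BCGY} describe ordinal algorithms for a fixed number of candidates by a linear program over histories. Their algorithm for a predicted maximum treats values below, at and above the prediction separately, as ours does. In the model of Fujii and Yoshida \cite{FY}, every value is predicted. There the best robustness under consistency $1$ is about $0.306$ \cite{BCGY,CT}, and Chen and Tang \cite{CT} identify it as the value of a \emph{sentinel problem}. That problem is the case $R(s)=1-s$ of our auxiliary problem, and they also treat it by a Bellman recursion and minimax. Beyhaghi, He and Musco \cite{BHM} study matroids and matchings when all values are predicted.

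\paragraph{Unknown numbers of candidates.}
The special role of the geometric prior is known from Bruss and Samuels \cite{BS}. Gnedin \cite{Gne} studies improvements of the $1/\eu$-rule by variable cutoffs. The use of Ramsey's theorem to discard numerical information goes back to Moran, Snir and Manber \cite{MSM}.

\section{Preliminaries}
\subsection{Online algorithms with uniformly random arrivals}
A known number $n$ of objects arrive in uniformly random order. An algorithm is \emph{$\beta$-robust} if its expected value is at least $(\beta-o(1))\OPT$ for all instances and predictions, where $o(1)$ refers to $n\to\infty$. It is \emph{$\alpha$-consistent} if its expected value is at least $(\alpha-o(1))\OPT$ whenever the predictions are correct. By sorting $n$ uniform samples, an algorithm can give the objects independent uniform arrival times in $[0,1]$. A \emph{record} is an arrival better than all earlier ones. The rule with \emph{cutoff} $\theta$ accepts the first record from time $\theta$ on. It is still running at time $t$ with probability at least $\min\{1,\theta/t\}$. We write $x^+=\max\{x,0\}$.

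\subsection{Lambert $W$-function}
Put $H(x)=-x\ln x$. The solutions of $H(x)=\beta$ are $\tau=\exp W_{-1}(-\beta)$ and $\sigma=\exp W_0(-\beta)$. For $\beta=1/\eu-\eps$, both $\sigma-1/\eu$ and $1/\eu-\tau$ are $(1+o(1))\sqrt{2\eps/\eu}$ as $\eps\to0$.

\section{Secretary problem}\label{sec:sec}
We select one of $n$ distinct nonnegative values, given a prediction $p$ of their maximum. Call a value \emph{small} if it is below $p$ and \emph{large} if it is above $p$.

The large values give rise to an auxiliary problem. An unknown number $k\ge1$ of items arrive at independent uniform times. A \emph{rule} $S$ sees their times and relative ranks and selects at most one, possibly at random. If $T$ is the first arrival time and $R:[0,1]\to[0,1]$ is measurable, let
\[
P_k(S,R)=\E\big[R(T)\cdot\mathbf 1\{S\text{ selects the best item}\}\big].
\]
Here $R(s)$ stands for the probability that nothing else has been accepted by time $s$. We will need
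\[
R_\rho(s)=\min\{s,\rho\}+(1-s)\min\{1,\sigma/s\},\qquad 0\le\rho\le\sigma .
\]
A \emph{prior} is a finitely supported probability vector $b=(b_k)_{k\ge1}$. Put $B(z)=\sum_kb_kz^{k-1}$, let $U_j^b=0$ for $j$ beyond the support of $b$, and define backwards
\begin{equation}\label{eq:dp}
C_j(t)=\int_t^1U^b_{j+1}(s)\,ds,\qquad
U^b_j(t)=C_j(t)+\Big(B^{(j-1)}(1-t)-\frac{C_j(t)}j\Big)^+ .
\end{equation}
Finally, let
\begin{equation}\label{eq:rho}
\rho^*(\beta)=\min\Big\{\rho\in[0,\sigma]:\ \int_0^1R_\rho(s)U_1^b(s)\,ds\ge\beta\ \text{ for every prior }b\Big\}.
\end{equation}

\begin{algo}[parameters $\rho\in[0,\sigma]$ and a rule $S$]\label{alg:sec}
Until a large value appears, accept a small record if its time is at least $\sigma$, and accept the value $p$ if its time is at least $\rho$. From the first large value on, pass the large values to $S$, follow its decisions, and reject everything else.
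\end{algo}

\begin{theorem}\label{thm:sec}
For the secretary problem and every $\beta\in(0,1/\eu]$,
\[
\alpha^*(\beta)=\beta+\sigma-\rho^*(\beta),
\]
and Algorithm~\ref{alg:sec} attains this with suitable parameters. Moreover:
\begin{enumerate}
\item[(i)] $\alpha^*(\beta)=\beta+(\eu-1+o(1))(\sigma-\tau)$ as $\beta\to1/\eu$, and $\alpha^*(1/\eu)=1/\eu$;
\item[(ii)] $\rho^*(\beta)=0$ for $\beta\le0.3$, and $\rho^*(\beta)>0$ for $\beta\ge0.305$.
\end{enumerate}
\end{theorem}

Part (ii) and the table in the introduction are verified in Appendix~\ref{app}. Nothing else depends on numerical evaluation.

\subsection{The exact trade-off}
Call $\rho$ \emph{feasible} if some rule $S$ has $P_k(S,R_\rho)\ge\beta$ for all $k\ge1$.

\begin{lemma}\label{lem:minimax}
For all $R$ and $b$ we have $\max_S\sum_kb_kP_k(S,R)=\int_0^1RU_1^b$. The minimum in \eqref{eq:rho} exists, and $\rho\in[0,\sigma]$ is feasible if and only if $\rho\ge\rho^*(\beta)$.
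\end{lemma}
\begin{proof}
The first $j$ arrival times, ending at $t$, have density $\frac{k!}{(k-j)!}(1-t)^{k-j}$. The $j$th item is a record with probability $1/j$, independently of the past, and is then best with probability $j/k$. So accepting a record at this point has weighted reward $jB^{(j-1)}(1-t)$. Backward induction gives \eqref{eq:dp}, with $C_j$ the reward for continuing. The factor $R(T)$ is fixed before any decision is made. This proves the first claim.

Describe a rule by its unconditional probabilities of stopping at the $j$th item, as functions of the history. These are nonnegative and sum to at most $1$ along every history. They form a convex weak$^*$-compact set on which each $P_k$ is linear and continuous. If $\rho$ is infeasible, compactness gives a $K$ such that no rule has $P_k\ge\beta$ for all $k\le K$. Separation in $\mathbb R^K$ then gives a prior violating the condition in \eqref{eq:rho}. Conversely, a feasible $\rho$ satisfies that condition, which is closed and monotone in $\rho$.

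It remains to find one feasible $\rho$. Let $R^\circ(s)=\min\{1,\tau/s\}$. Conditioning on the time $t$ of the best item, and on whether it comes first, the rule with cutoff $\tau$ has
\begin{equation}\label{eq:base}
P_k(S,R^\circ)=\int_\tau^1\Big[(1-t)^{k-1}\frac\tau t+\big(1-(1-t)^{k-1}\big)\frac\tau t\Big]dt=\beta .
\end{equation}
Since $R_\tau\ge R^\circ$, the value $\rho=\tau$ is feasible.
\end{proof}

\begin{proof}[Proof of the formula in Theorem~\ref{thm:sec}]
Run Algorithm~\ref{alg:sec} with $\rho=\rho^*$ and a rule witnessing feasibility. If all values are small, it selects the maximum with probability at least $H(\sigma)=\beta$. If the maximum is $p$, it does so with probability at least $\int_\rho^1\min\{1,\sigma/t\}\,dt=\beta+\sigma-\rho$.

Now suppose that there are $k\ge1$ large values and the first arrives at time $s$. If the value $p$ is absent, the algorithm is still running with probability at least $\min\{1,\sigma/s\}\ge R_\rho(s)$. If $p$ is present, the algorithm is still running when $p$ comes before $\min\{s,\rho\}$, and also when $p$ comes after $s$ and no small value was accepted. These events have total probability at least $R_\rho(s)$. So the maximum is selected with probability at least $P_k(S,R_\rho)\ge\beta$.

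For the converse, take a $\beta$-robust, $\alpha$-consistent algorithm. We may assume $\alpha\ge\beta$. We show that $\rho=\beta+\sigma-\alpha$ satisfies the condition in \eqref{eq:rho}.

\emph{Step 1: discarding the numbers.}
Fix $n$ and $p=1$, and assign values to candidates at random, so that names carry no information. For $i\le n$, color each set of positive integers $a_1<\dots<a_i$ as follows. Consider all orderings of
\[
n^{a_1},\dots,n^{a_j},\ n^{-a_{j+1}},\dots,n^{-a_i}\qquad(0\le j\le i),
\]
with or without the value $1$, that have length at most $n$. The color lists the probabilities of accepting the last entry, given that it is reached, rounded to multiples of $n^{-2}$. Ramsey's theorem gives an infinite set that is homogeneous for every $i\le n$. Use its first $n$ members for large values and its next $n$ for small values.

On such instances the algorithm is within total variation distance $1/n$ of one that sees only relative ranks and comparisons with $p$. Every value other than the maximum is at most $\OPT/n$. Hence the new algorithm selects the maximum with probability at least $\beta-o(1)$ always, and at least $\alpha-o(1)$ if the maximum is $p$. We may assume that it accepts only records.

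\emph{Step 2: small values.}
Let $h_n(i)$ be the probability of rejecting the first $i$ arrivals when all are small. The $i$th is a record with probability $1/i$, independently of the past, so $ih_n(i)$ is nondecreasing. The success probability on an instance of small values is
\[
\sum_{i=1}^n\frac in\big(h_n(i-1)-h_n(i)\big)=\frac1n\sum_{i=0}^{n-1}h_n(i)-h_n(n).
\]
By Helly's theorem, pass to a subsequence along which $h_n(\lfloor nt\rfloor)\to h(t)$ for every $t$. Then $th(t)$ is nondecreasing and $\int_0^1h-h(1)\ge\beta$. Fix $t>\sigma$ and put $z=th(t)$. We have $h(s)\le\min\{1,z/s\}$ for $s\le t$, and $h(s)\le h(1)/s$ for $s\ge t$. As $h(1)\ge z$ and $\ln(1/t)\le1$,
\[
\beta\le z+z\ln(t/z)+h(1)\big(\ln(1/t)-1\big)\le H(z).
\]
Thus $z\le\sigma$. So $h(t)\le\min\{1,\sigma/t\}$ for all $t$, and $\int_0^1h\le\beta+\sigma$.

\emph{Step 3: the value $p$.}
Let $I$ be the instance consisting of $p$ and $n-1$ small values. Let $x_n(i)\le h_n(i-1)$ be the probability of selecting $p$ when it is in position $i$. Then $\frac1n\sum_ix_n(i)\ge\alpha-o(1)$, so
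\[
0\le\frac1n\sum_{i=1}^n\big(h_n(i-1)-x_n(i)\big)\le\rho+o(1).
\]
In particular $\rho\ge0$. The middle term is the probability that $p$ is reached and rejected. Let $R^{(n)}(s)$ be the probability of rejecting the first $\lfloor ns\rfloor$ arrivals of $I$. Splitting according to whether $p$ is among them gives $\limsup_nR^{(n)}(s)\le R_\rho(s)$.

\emph{Step 4: large values.}
In the auxiliary problem, simulate the algorithm on a random order of $I$, letting an item that arrives at time $t$ replace entry $\lfloor nt\rfloor+1$ as a large value. With probability $1-O(k^2/n)$, the items replace distinct small entries. Given this, the algorithm sees a random order of an instance with $k$ large values, so it succeeds with probability at least $\beta-o(1)$. It reaches a first item arriving at time $s$ with probability $R^{(n)}(s)$. Conditioning the simulation on reaching that item defines a rule $S_n$ with $P_k(S_n,R^{(n)})\ge\beta-o(1)$ for each fixed $k$. Lemma~\ref{lem:minimax} gives $\int R^{(n)}U_1^b\ge\beta-o(1)$ for every prior, and Fatou's lemma gives $\int R_\rho U_1^b\ge\beta$.
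\end{proof}

\subsection{The trade-off near $1/\eu$}
For a parameter $q$, write $u(s)=1-q(1-s)$. Geometric priors give an explicit necessary condition.

\begin{lemma}\label{lem:geo}
If $\rho$ is feasible and $0<q<1$, then
\begin{equation}\label{eq:geo}
\beta\le(1-q)\int_0^1R_\rho(s)\,\frac{\max\{u(s),1/\eu\}}{u(s)^2}\,ds .
\end{equation}
\end{lemma}
\begin{proof}
Let $V(x)=H(\max\{x,1/\eu\})$, so that $xV'(x)=-(x-V(x))^+$ and $V(1)=0$. For $b_k=(1-q)q^{k-1}$, differentiation shows that \eqref{eq:dp} has the nonnegative solution
\[
C_j(t)=(1-q)\,j!\,q^{j-1}u(t)^{-j-1}V(u(t)),
\]
for which $U_1=(1-q)\max\{u,1/\eu\}/u^2$. The recursion is monotone in $C_j$ and $B^{(j-1)}$. So this solution dominates the one for the truncated weights $b_1,\dots,b_K$. Apply Lemma~\ref{lem:minimax} and let $K\to\infty$.
\end{proof}

A constant cutoff is optimal on average over a geometric prior, but we need a guarantee for each $k$. To move success probability between different $k$, we let the cutoff $\theta(s)$ depend on the first arrival time $s$.

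For a constant cutoff $\theta$ and $s\le\theta$, the probability that $T>s$ and the best item is selected is
\begin{equation}\label{eq:Q}
Q_k(s)=\int_\theta^1\Big[(1-t)^{k-1}+\big((1-s)^{k-1}-(1-t)^{k-1}\big)\frac{\theta-s}{t-s}\Big]dt .
\end{equation}
Indeed, the best item, at time $t$, either comes first or needs its best predecessor to arrive before $\theta$. Summing gives $\sum_kq^{k-1}Q_k(s)=H(u(\theta))/(qu(s))$. The density of success with $T=s$ is $-Q_k'(s)$ for $s<\theta$, and $(1-s)^{k-1}$ for $s\ge\theta$. Hence the rule with cutoff function $\theta(\cdot)$ satisfies, for $|q|<1$,
\begin{equation}\label{eq:gf}
\Phi(q):=\sum_{k\ge1}q^{k-1}P_k(S,R)=\int_{s<\theta(s)}R(s)\frac{H(u(\theta(s)))}{u(s)^2}\,ds+\int_{s\ge\theta(s)}\frac{R(s)}{u(s)}\,ds .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:sec}(i)]
Let $\delta=\sigma-\tau$, fix $c>0$, and put $\rho=\tau-c\delta$. We show that for small $\delta>0$ this $\rho$ is feasible if $c<\eu-2$ and infeasible if $c>\eu-2$. Since $\sigma-\rho=(1+c)\delta$, the asymptotic formula follows. Monotonicity then gives $\alpha^*(1/\eu)=1/\eu$.

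\emph{Expansion.}
Let $t_0=0.1$. For fixed $t_1,\dots,t_N\in[0.2,0.3]$ and real $y_0,\dots,y_N$, take
\[
\theta(s)=\tau+\delta y(s),\qquad y(s)=\sum_{i=0}^Ny_i\mathbf 1\{s>t_i\}.
\]
By \eqref{eq:base}, cutoff $\tau$ and $R=R^\circ$ give $\Phi=\beta/(1-q)$. The difference $R_\rho-R^\circ$ is $0$ before $\rho$, is $O(\delta)$ on $[\rho,\sigma]$, and is $\delta((1-s)/s-c)$ after $\sigma$. So, to first order, replacing $R^\circ$ by $R_\rho$ adds $\delta G(q)$ to \eqref{eq:gf}, where
\[
G(q)=\int_{1/\eu}^1\Big(\frac{1-s}s-c\Big)\frac{ds}{u(s)},\qquad G(1)=\eu-2-c .
\]
Write $\bar u=u(1/\eu)$. To first order, replacing $\tau$ by $\theta(\cdot)$ adds $\delta$ times
\[
qH'(\bar u)\int_{t_0}^{1/\eu}\frac{y(s)}{u(s)^2}\,ds+y(1)\frac{H(\bar u)-\bar u}{\bar u^2}
=H'(\bar u)\sum_{i=0}^N\frac{y_i}{u(t_i)},
\]
where we used $H(x)-x=xH'(x)$. With $Y(q)=\sum_iy_iu(t_0)/u(t_i)$, we obtain
\begin{equation}\label{eq:exp}
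u(t_0)\Big(\Phi(q)-\frac\beta{1-q}\Big)=\delta\big[u(t_0)G(q)+H'(\bar u)Y(q)\big]+O(\delta^2).
\end{equation}
The left side extends analytically to a neighborhood of the disc $\Delta=\{|q|\le1.2\}$, and the error is uniform on $\Delta$. To see this, split \eqref{eq:gf} into three ranges. The range $s\le t_0$ cancels in the difference. The range $t_0<s\le0.2$ contributes exactly
\[
\frac{0.1\,[H(u(\tau+\delta y_0))-H(u(\tau))]}{u(t_0)\,u(0.2)} .
\]
For $s\ge0.2$ we have $\operatorname{Re}u(s)\ge0.04$ on $\Delta$, so Taylor's theorem applies uniformly.

\emph{Case $c>\eu-2$.}
Take $y=0$ and $q=(1-1/\eu)/(1-\tau)$. Then $u(\tau)=1/\eu$, so the right side of \eqref{eq:geo} is $(1-q)\Phi(q)$. As $\delta\to0$ we have $q\to1$, and $G(1)<0$. By \eqref{eq:exp}, condition \eqref{eq:geo} fails.

\emph{Case $c<\eu-2$.}
Put $A=t_0G(1)>0$. The only zero of $H'(\bar u)=-1-\ln\bar u$ in $\Delta$ is a simple zero at $q=1$, where $A-u(t_0)G(q)$ also vanishes. Thus
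\[
Y^*(q)=\frac{A-u(t_0)G(q)}{H'(\bar u)}
\]
is analytic near $\Delta$. We claim that functions of the form $Y$ approximate $Y^*$ uniformly on $\Delta$. Their closed complex span contains $1$. Since $u(t_0)/u(t)-1=(t_0-t)q/u(t)$, it contains $q/u(t)$ for $t\in[0.2,0.3]$. Differentiating in $t$, it contains every power of $q/u(1/4)$. This M\"obius map sends $\Delta$ onto a closed disc, so polynomials in it approximate $Y^*$. As $Y^*$ is real on the real axis, the $y_i$ can be replaced by their real parts. This proves the claim.

Choose $y$ so that the bracket in \eqref{eq:exp} is within $A/40$ of $A$ on $\Delta$. For small $\delta$,
\[
\sum_{k\ge1}(P_k-\beta)q^{k-1}=\delta\,\frac{A+E(q)}{1-0.9q},\qquad\sup_\Delta|E|\le A/20 .
\]
By Cauchy's estimate, the $i$th coefficient of $E$ has absolute value at most $(A/20)\,1.2^{-i}$. Therefore, for all $k$ simultaneously,
\[
P_k-\beta\ \ge\ \delta A\cdot0.9^{k-1}\Big(1-\frac1{20}\sum_{i\ge0}1.08^{-i}\Big)>0 .\qedhere
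\]
\end{proof}

\section{Online bipartite matching with random arrivals}\label{sec:match}
The $n$ nodes of $L$ arrive online and reveal the weights $w(\ell,r)\ge0$ of their edges to the offline nodes $r\in R$. Each must be matched at once or discarded. Fix an optimal matching $\psi$, and let $o_r$ be the weight of its edge at $r$, or $0$ if there is none. We are given predictions $p_r\ge0$ of $o_r$, with error $\eta=\max_r|p_r-o_r|$.

Put $n_1=\lfloor\tau n\rfloor$, $n_2=\lfloor\sigma n\rfloor$ and $\kappa=1-\sigma$. We use $\kappa p_r$ as a temporary reserve price. For $S\subseteq L$, let $N(S)$ be the optimal matching of $S$ under the weights $w(\ell,r)-\kappa p_r$, with ties broken lexicographically in a fixed order of the edges. The \emph{trigger} of $r$ in $S$ is its partner in $N(S)$, if it has one. Otherwise it is the first node of $S$ in a fixed order of names. For $|S|\ge n_2$, define
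\[
A_r(S)=\sum_{i=n_1+1}^{n_2}\frac{n_1}{i(i-1)}\Pr\big[N(S')\text{ covers }r\big],
\]
where $S'$ in the $i$th term is a uniform $i$-subset of $S$. Let $\ell_i$ be the $i$th arrival and $S_i=\{\ell_1,\dots,\ell_i\}$.

\begin{algo}\label{alg:match}\leavevmode
\begin{description}
\item[Phase I] ($i\le n_1$). Match nothing.
\item[Phase II] ($n_1<i\le n_2$). If $(\ell_i,r)\in N(S_i)$ and $r$ is unmarked, match $\ell_i$ to $r$. Then mark every offline node whose trigger in $S_i$ is $\ell_i$.
\item[Phase III] ($i>n_2$). Compute, as a function of the set $S_i$, an optimal matching of $S_i$ under the weights $z_i(\ell,r)w(\ell,r)$, where
\[
z_i(\ell,r)=\max\Big\{\frac{n_1}{i-1},\ \frac{n_2}{i-1}-A_r(S_i-\ell)\Big\}.
\]
Offer $\ell_i$ to its partner, if any, and match them if the partner is unmatched.
\end{description}
\end{algo}

\begin{theorem}\label{thm:match}
For every $\beta\in(0,1/\eu]$, Algorithm~\ref{alg:match} has competitive ratio at least
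\[
\beta+\beta(\sigma-\tau)\Big(1-\frac{\eta|\psi|}{\sigma\,\OPT}\Big)^+-o(1).
\]
\end{theorem}

The algorithm is deterministic. It runs in randomized polynomial time if each $A_r$ is estimated to within $1/n$ by independent sampling. Since $z_i\ge\tau-o(1)$, this affects only the $o(1)$ term.

\begin{proof}
Put $\gamma=(\sigma-\tau)\ln(1/\sigma)$. Because $H(\tau)=H(\sigma)$, also $\gamma=\tau\ln(\sigma/\tau)$. Write $A_r=A_r(L)$. We expose the arrivals backwards: given $S_i$ and all later arrivals, $\ell_i$ is uniform in $S_i$.

\emph{Phase II.}
Step $j$ marks $r$ with conditional probability exactly $1/j$. So, given $S_i$ and $\ell_i$, node $r$ is unmarked before step $i$ with probability $n_1/(i-1)$. It follows that $A_r(S)$ is exactly the probability that $r$ is matched in Phase II, given $S_{|S|}=S$.

Split the weight of each selected edge into the price $\kappa p_r$ and the remainder. Prices contribute $\sum_r\kappa p_rA_r$. Compare $N(S_i)$ with the edges of $\psi$ at $S_i$ that exceed their prices. This shows that step $i$ has expected remainder at least $\frac{n_1}{n(i-1)}\sum_r(o_r-\kappa p_r)^+$. Thus Phase II earns at least
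\begin{equation}\label{eq:II}
\sum_r\big[\kappa p_rA_r+\gamma(o_r-\kappa p_r)^+\big]-o(\OPT).
\end{equation}

\emph{Removing one node.}
By uniqueness of the optima, the symmetric difference of $N(S)$ and $N(S+\ell)$ is empty or an alternating path starting at $\ell$. Hence the set of covered offline nodes grows with $S$. A uniform $(i+1)$-subset of $L$ can be coupled to contain a uniform $i$-subset of $L-\ell$. Shifting the summation index gives
\begin{equation}\label{eq:mono}
A_r(L-\ell)\le A_r+O(1/n).
\end{equation}

\emph{Phase III.}
Condition on $S_i$ and $\ell_i=\ell$. With probability at least $n_1/(i-1)$, node $r$ has received neither a mark nor an offer before step $i$. With probability at least $n_2/(i-1)$ it has received no offer, and it was matched in Phase II with probability $A_r(S_i-\ell)$. So $r$ is unmatched with probability at least $z_i(\ell,r)$. Comparing the computed matching with $\psi$, step $i$ earns at least
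\[
\frac1n\sum_{(\ell,r)\in\psi}o_r\,\E[z_i(\ell,r)\mid\ell\in S_i]
\ \ge\ \frac1n\sum_{(\ell,r)\in\psi}o_r\Big(\frac{n_2}{i-1}-\min\Big\{\frac{n_2-n_1}{i-1},A_r(L-\ell)\Big\}\Big).
\]
Here we used $\E[A_r(S_i-\ell)\mid\ell\in S_i]=A_r(L-\ell)$. By \eqref{eq:mono}, Phase III earns at least
\begin{equation}\label{eq:III}
\sum_ro_r\big[\beta-\min\{\gamma,\kappa A_r\}\big]-o(\OPT).
\end{equation}

Add \eqref{eq:II} and \eqref{eq:III}. With $x=\kappa A_r$, node $r$ contributes $\beta o_r$ plus
\[
\gamma(o_r-\kappa p_r)^++p_rx-o_r\min\{\gamma,x\}.
\]
If $o_r\le p_r$, this is at least $\gamma(o_r-\kappa p_r)^+$. If $o_r>p_r$, it is smallest at $x=\gamma$, where it equals $\gamma\sigma p_r$. In both cases it is at least $\gamma(\sigma o_r-|o_r-p_r|)^+$. Sum over $r$ and use $\gamma\sigma=\beta(\sigma-\tau)$.
\end{proof}

\section{Graphic matroid secretary problem}\label{sec:graph}
The edges of a loopless graph on a known node set $V$ arrive online, with distinct weights $w_f\ge0$. The selected edges must form a forest. For each $v\in V$ we have a prediction $p_v$ of the largest weight at $v$.

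Huang \cite{Hua} first prescribes the distribution of the accepted set by an offline process, and then uses a domination inequality to realize it online. We make two changes to his process. Before time $\sigma$ it runs in contractions of the graph that depend on the predictions. This leaves slack in the domination inequality, which we spend on a bonus for edges whose weight was predicted.

\subsection{The offline process}
Put $g=(\eu\sigma)^{1/5}\in[1,2)$ and $a=g/\eu$, so that $\sigma/a=g^4$. Let $\mu$ be the measure $ds/s$. Divide $[a,\sigma]$ into intervals of equal $\mu$-measure, one for each subset of $V$, and let $X_s$ be the subset assigned to time $s$. For a real \emph{level} $\lambda$, let
\[
Z(s,\lambda)=\{v:\ v\notin X_s\text{ or }p_v>\lambda\}\quad(s\le\sigma),\qquad Z(s,\lambda)=\emptyset\quad(s>\sigma).
\]
Fix a horizon $t\in[a,1]$. A \emph{background} $F$ is a finite list of edges with \emph{latent times} in $[a,t]$. Let $F_s$ consist of those with latent time at most $s$, and let $F+e$ be $F$ with $e$ added at latent time $a$.

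An edge $e$ is \emph{active} at time $s\in[a,t]$ and level $\lambda$ if its ends lie in different components of $(V,F_s)$ after $Z(s,\lambda)$ is merged into one node. Let $\Lambda(e,F,\lambda)$ be the set of these times, and put
\[
\pi(e,F,\lambda)=\exp\big(-\mu(\Lambda(e,F,\lambda))\big).
\]
Lowering $\lambda$ can only increase $\pi$. Moreover, suppose that $t>\sigma$, that $e=vy$, and that no edge of $F_\sigma$ touches $v$. Then
\begin{equation}\label{eq:slack}
\pi(e,F,\lambda')\ge g\,\pi(e,F,p_v)\qquad\text{for all }\lambda'<p_v .
\end{equation}
Indeed, at times $s\le\sigma$ with $v\in X_s$ and $y\notin X_s$, the edge is active at level $p_v$ but not at level $\lambda'$. These times have measure $\frac14\ln(\sigma/a)=\ln g$.

For an edge $f$ and a background $F$, write $\Lambda=\Lambda(f,F,w_f)$ and $h(s)=\exp(-\mu(\Lambda\cap[a,s]))$. The \emph{mass} of $f$ is $M=M_0+M_1$. Its first part is
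\begin{equation}\label{eq:M0}
M_0=\int_\Lambda h(s)\,ds=a-th(t)+\int_a^th(s)\,ds,
\end{equation}
where the equality follows from $sh'(s)=-\mathbf 1_\Lambda(s)h(s)$. If $w_f=p_v$ for an end $v$ of $f$, fix one such end as the \emph{anchor} of $f$. Let $c$ be the least latent time of an edge of $F$ at the anchor, with $c=t$ if there is none. The bonus is
\[
M_1=(g-1)\,c\ln(c/\sigma)\,h(t)\quad\text{if $f$ has an anchor and }c>\sigma,\qquad M_1=0\quad\text{otherwise}.
\]
In the first case $f$ is active on $(\sigma,c)$, so $sh(s)$ is constant there, and
\begin{equation}\label{eq:M1}
M_1\le(g-1)\int_\sigma^ch(s)\,ds\le(g-1)\beta .
\end{equation}
Since $sh(s)$ is nondecreasing and at least $a\ge1/\eu$, \eqref{eq:M0} gives $M_0\le a-th(t)(1-\ln(t/a))\le H(a)\le1/\eu$. Hence $0\le M\le g/\eu=a$.

Now process a set $S$ of edges in order of decreasing weight, starting from a background $F$. The current edge, whose mass in the current background is $M$, has the following outcomes:
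\begin{itemize}
\item it \emph{survives} and gets latent time $a$, with measure $M$;
\item it does not survive and gets latent time $a$, with measure $a-M$;
\item it does not survive and gets a latent time in $(a,t]$, with Lebesgue measure.
\end{itemize}
It then joins the background. Let $D^t_{S,F}(A)$ be the total measure of the outcomes whose set of survivors is $A$. These numbers sum to $t^{|S|}$. An edge whose ends are connected by heavier survivors has mass $0$, so the survivors form a forest.

\begin{lemma}\label{lem:dom}
If all weights in $S$ are at most $\lambda$, then $D^t_{S,F}\ge\pi(e,F,\lambda)\,D^t_{S,F+e}$ pointwise, for every background $F$ and edge $e$.
\end{lemma}
\begin{proof}
We use induction on $|S|$; the empty case is trivial. Let $f$ be the heaviest edge of $S$. We may take $\lambda=w_f$. Choose $\lambda'<\lambda$ that bounds the weights in $S-f$, and write $\pi=\pi(e,F,\lambda)$. Let $\Lambda,h,M$ refer to $f$ in background $F$, and let tildes refer to $F+e$. Let $F^s$ be $F$ with $f$ added at latent time $s$, and put $D_s=D^t_{S-f,F^s}$ and $\tilde D_s=D^t_{S-f,F^s+e}$.

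Let $J$ be the set of times at which $e$ and $f$ join the same two distinct components, in background $F$ at level $\lambda$. Put $j=\exp\mu(J)$. Adding $e$ removes exactly $J$ from the active times of $f$. Adding $f$ at time $s$ removes exactly $J\cap[s,t]$ from those of $e$. Consequently
\[
\tilde h(s)\le jh(s),\qquad\tilde h(t)=jh(t),\qquad\pi(e,F^s,\lambda)=\pi jh(s)/\tilde h(s).
\]
Let $\chi(s)=g$ if $M_1>0$, $e$ touches the anchor of $f$, and $s>\sigma$. Otherwise let $\chi(s)=1$. We claim that
\begin{equation}\label{eq:bonus}
0\le jM_1-\tilde M_1\le j\int_a^t(\chi(s)-1)h(s)\,ds .
\end{equation}
If $f$ has no anchor, or $e$ does not touch it, then $\tilde M_1=jM_1$. Otherwise $\tilde M_1=0$, and \eqref{eq:M1} gives the claim.

Apply the induction hypothesis at level $\lambda'$, once for $e$ together with \eqref{eq:slack}, and once for $f$. This gives
\[
D_s\ge\pi\,\frac{\chi(s)jh(s)}{\tilde h(s)}\,\tilde D_s,\qquad\tilde D_s\ge\tilde h(s)\tilde D_a .
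\]
The fraction is at least $1$, so
\begin{equation}\label{eq:two}
D_a\ge\pi j\tilde D_a,\qquad D_s\ge\pi\big[\tilde D_s+(\chi(s)jh(s)-\tilde h(s))\tilde D_a\big].
\end{equation}

On survivor sets containing $f$, we need $MD_a\ge\pi\tilde M\tilde D_a$. This holds because $jM_0=\int_\Lambda jh\ge\int_{\Lambda\setminus J}\tilde h=\tilde M_0$ and $jM_1\ge\tilde M_1$.

On survivor sets not containing $f$, we need
\[
(a-M)D_a+\int_a^tD_s\,ds\ \ge\ \pi\Big[(a-\tilde M)\tilde D_a+\int_a^t\tilde D_s\,ds\Big].
\]
By \eqref{eq:two} and $M\le a$, it suffices that $j(a-M+\int_a^t\chi h)\ge a-\tilde M+\int_a^t\tilde h$. By \eqref{eq:M0}, this reads
\[
jth(t)-jM_1+j\int_a^t(\chi-1)h\ \ge\ t\tilde h(t)-\tilde M_1 ,
\]
which follows from $\tilde h(t)=jh(t)$ and \eqref{eq:bonus}.
\end{proof}

\subsection{Algorithm including predictions}
Write $D^t_S$ when the initial background is empty. Let $\dot M$ be the derivative of the mass of an edge $e$ with respect to the horizon, with the latent times held fixed. If $e$ has no bonus, then $\dot M=\mathbf 1_\Lambda(t)h(t)$. If its anchor is first touched at $c\in(\sigma,t)$, this is multiplied by $1-(g-1)c\ln(c/\sigma)/t\in[0,1]$. If its anchor is untouched and $t>\sigma$, then $\dot M=gh(t)$. Using \eqref{eq:slack} in the last case, we have for almost every $t$
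\begin{equation}\label{eq:rate}
0\le\dot M\le\pi(e,F,\lambda')\qquad\text{for all }\lambda'<w_e .
\end{equation}

For $e\in S$, modify the process on $S$ by giving $e$ a single outcome: latent time $a$, with measure $\dot M$. Let $K^t_{S,e}(A)$ be the measure of the outcomes in which the survivors in $S-e$ form the set $A$. Fix the outcomes of the edges heavier than $e$, and apply \eqref{eq:rate} and Lemma~\ref{lem:dom} to the lighter ones. This shows that $0\le K^t_{S,e}\le D^t_{S-e}$.

\begin{algo}\label{alg:graph}
Reject all edges before time $a$. Suppose that $e$ arrives at time $t>a$, that $S$ is the set of arrived edges including $e$, and that $A$ is the accepted set. Accept $e$ with probability $K^t_{S,e}(A)/D^t_{S-e}(A)$, where $0/0=0$.
\end{algo}

\begin{theorem}\label{thm:graph}
For every $\beta\in(0,1/\eu]$ and arbitrary predictions, Algorithm~\ref{alg:graph} selects a forest that contains each edge of the optimal forest with probability at least $\beta$. With correct predictions its competitive ratio is at least
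\[
\beta\Big(1+\frac{g-1}{2g^4}\Big),\qquad\text{where }g=(\eu\sigma)^{1/5}.
\]
\end{theorem}
\begin{proof}
Let $P^t_S(A)$ be $t^{|S|}$ times the probability that the accepted set at time $t$ is $A$, given that the arrived set is $S$. We show $P^t_S=D^t_S$ by induction on $|S|$. They agree for $S=\emptyset$ and at $t=a$.

The quantity $D^t_S(A)$ is a finite sum of integrals over latent times, with integrands Lipschitz in $t$. We differentiate the limits of integration and the masses. An edge with latent time $t$ affects no mass at horizon $t$, so for almost every $t$,
\[
\frac d{dt}D^t_S(A)=\sum_{e\in S\setminus A}\big(D^t_{S-e}(A)-K^t_{S,e}(A)\big)+\sum_{e\in A}K^t_{S,e}(A-e).
\]
Conditioning on the last arrival and using the induction hypothesis gives the same derivative for $P^t_S(A)$. Hence $P^t_S=D^t_S$. So the accepted set is a forest almost surely, and each edge is accepted with probability equal to its expected mass at horizon $1$.

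The ends of an optimal edge are not connected by heavier edges, so it is active throughout $(\sigma,1]$. In every background that arises,
\[
M_0=-\int_a^\sigma sh'(s)\,ds+h(\sigma)\beta\ \ge\ a(1-h(\sigma))+h(\sigma)\beta\ \ge\ \beta .
\]

Now let the predictions be correct, and let $f$ be the heaviest edge at some node. Then $f$ is optimal, it has an anchor, and no heavier edge touches the anchor. Its bonus is $(g-1)\beta h(\sigma)\ge(g-1)\beta/g^4$. Such edges have total weight at least $\frac12\sum_vp_v$. Rooting the optimal forest and charging each edge to its lower end gives $\sum_vp_v\ge\OPT$, which completes the proof.
\end{proof}

\section{Conclusion}
In all three prediction models of \cite{AGKK}, the optimal gain in consistency is of the order of the square root of the loss in robustness. For the secretary problem, \eqref{eq:rho} describes the whole optimal curve, although we have no closed form for it where $\rho^*>0$. For matchings and forests we have determined only the order of the gain, and our algorithms are not designed for small $\beta$. It remains open whether their leading constant near $1/\eu$ equals that of the secretary problem, and whether the gain for forests is possible in polynomial time and with inexact predictions.

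\appendix
\section{Secretary problem: explicit values}\label{app}
\subsection{Feasible values of $\rho$}
Take a constant cutoff $\theta$ with $\rho<\theta<\sigma$, and write $P_k=P_k(S,R_\rho)$. The next lemma reduces feasibility to a finite check.

\begin{lemma}\label{lem:sign}
Let $d_k=P_k-P_{k+1}$. There are no $i<j<k$ with $d_i>0$, $d_j<0$ and $d_k>0$.
\end{lemma}
\begin{proof}
We have $P_k=-\int_0^\theta R_\rho Q_k'+\int_\theta^1R_\rho(t)(1-t)^{k-1}dt$. Integration by parts and \eqref{eq:Q} give $P_k=H(\theta)+\int_\rho^1(1-t)^{k-1}\varphi(t)\,dt$, where
\[
\varphi(t)=\begin{cases}
-(\theta-t)\ln\frac{1-t}{\theta-t},&\rho<t<\theta,\\[3pt]
\frac{1-t}t(\min\{t,\sigma\}-\theta)-(t-\theta)\ln\frac{t-\rho}{t-\theta},&\theta<t\le1 .
\end{cases}
\]
The function $\varphi$ is negative before $\theta$ and at $1$, and it decreases on $[\sigma,1]$. On $(\theta,\sigma)$, the derivative of $\varphi(t)/(t-\theta)$ has the sign of $(\theta-\rho)t^2-(t-\rho)(t-\theta)$. This quadratic is concave and positive at $\theta$, so $\varphi(t)/(t-\theta)$ is unimodal there. Hence $\{\varphi>0\}$ is an interval.

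If the interval is empty, then $d_k\le0$ for all $k$. Otherwise put $x=1-t$ and choose $\nu,\nu'>0$ so that $1-\nu x^{i-j}-\nu'x^{k-j}$ vanishes at both of its ends. This function is concave in $\ln x$, so its product with $\varphi$ is nonnegative. Integrating the product against $tx^{j-1}$ gives $d_j\ge\nu d_i+\nu'd_k$.
\end{proof}

So once the sequence $P_k$ has fallen and then risen, it never falls again. Conditioning on the number $j$ of items before $\theta$ gives
\[
P_k=\sum_{j=1}^{k-1}\binom{k-1}{j-1}(1-\theta)^{k-j}\Big(\theta^j-\frac{(\theta-\rho)^{j+1}}{j+1}\Big)\sum_{i=j}^{k-1}\frac1i
+\int_\theta^1R_\rho(t)(1-t)^{k-1}dt .
\]
The last seven columns below list $10^5(P_k-\beta)$, to within $1$.
\begin{center}
\begin{tabular}{cccc|rrrrrrr}
\toprule
$\beta$&$\sigma$&$\rho$&$\theta$&$k=1$&2&3&4&5&6&7\\
\midrule
0.30&0.61299&0&0.209&72&1056&508&200&97&107&176\\
0.32&0.57093&0.049&0.226&44&819&338&93&32&70&155\\
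0.34&0.52012&0.115&0.253&17&659&288&101&57&86&146\\
0.36&0.44660&0.222&0.300&13&457&235&101&45&29&33\\
\bottomrule
\end{tabular}
\end{center}
By Lemma~\ref{lem:sign}, each listed $\rho$ is feasible. Decreasing $\beta$ increases $\sigma$ and hence $R_0$. So the first row gives $\rho^*(\beta)=0$ for all $\beta\le0.3$.

\subsection{Infeasible values of $\rho$}
Put $v=u(\sigma)$. If $u(\rho)\le1/\eu\le v$, the right side of \eqref{eq:geo} equals
\[
\frac1{\eu q}+\frac{1-q}q\ln v+\sigma\ln\frac v\sigma-\frac{1-q}{q^2}\Big(v+H(v)-\frac{3+\ln u(\rho)}\eu\Big).
\]
It takes the following values, to four decimals.
\begin{center}
\begin{tabular}{lcccc}
\toprule
$\beta$&0.305&0.32&0.34&0.36\\
$(\rho,q)$&$(0,\,0.8)$&$(0.039,\,0.8)$&$(0.104,\,0.84)$&$(0.212,\,0.9)$\\
\midrule
Right side of \eqref{eq:geo}&0.3040&0.3197&0.3398&0.3598\\
\bottomrule
\end{tabular}
\end{center}
Each is below $\beta$, so each listed $\rho$ is infeasible. For fixed $\rho$ and $q$, the right side of \eqref{eq:geo} decreases as $\beta$ increases. The first column therefore gives $\rho^*(\beta)>0$ for all $\beta\ge0.305$. This proves Theorem~\ref{thm:sec}(ii) and the bounds stated in the introduction.

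\end{document}
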